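\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newenvironment{pf}{\noindent\emph{Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HC}{\overline{HC}}

\title{The homology of almost Calabi-Yau algebras \\ from the $SU(3)$ modular invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Hochschild homology, cyclic homology and Hochschild cohomology of the almost Calabi-Yau algebra of an $SU(3)$ $\mathcal{ADE}$ graph in terms of the entries of its modular invariant. One short argument applies to every graph. It replaces the case by case computations of Evans and Pugh, and corrects their values for the orbifold graphs $\mathcal{D}^{(3k)}$, $k \geq 3$.
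\end{abstract}

\section{Introduction}

The $SU(2)$ modular invariants are labelled by the $ADE$ Dynkin diagrams, each of which has a finite dimensional preprojective algebra. Erdmann and Snashall \cite{ES} found the Hochschild cohomology of these algebras in type $A$, and Etingof and Eu \cite{EE} found their Hochschild (co)homology and cyclic homology in all types. The method of \cite{EE} combines a self-dual periodic bimodule resolution, the Connes exact sequence, and a determinant formula for the Euler characteristic of cyclic homology.

For $SU(3)$ the corresponding algebras are the almost Calabi-Yau algebras $A = A(\G,W)$, where $W$ is a cell system on an $SU(3)$ $\mathcal{ADE}$ graph $\G$ \cite{Gi, Co, EP3}. Evans and Pugh \cite{EP4} applied the method of Etingof and Eu to the graphs
$$\mathcal{A}^{(h)} \;\; (4 \leq h \leq 7), \qquad \mathcal{A}^{(h)\ast}, \qquad \mathcal{D}^{(h)}, \; \mathcal{D}^{(h)\ast} \;\; (3 \mid h), \qquad \mathcal{E}^{(8)}, \qquad \mathcal{E}^{(8)\ast}.$$
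For each family this requires a determinant and a computation of $A/[A,A]$ from the relations, and for five of the graphs also computations of $HH_1(A)$ and $HH_4(A)$. Later work follows the same method. As reported in \cite{AS}, Morigi \cite{Mo} treated the whole $\mathcal{A}$ series subject to two conjectures. Anundsen and Sand{\o}y \cite{AS} extend the method to other higher preprojective algebras, and remove the need for these conjectures in half of the cases.

Here we make a single computation, which takes place in the category of $SU(3)$ at level $k$ and does not involve the graph. The closed paths on $\G$ split into blocks indexed by pairs of weights $(\lambda,\mu)$, with multiplicities given by the modular invariant $Z$. In each block, Hochschild homology is the homology of a one-sided module. This module is a rectangular box, cut by at most one plane, and its pieces are resolved by moving three beads around four positions on a circle. The resulting formulae are Theorems \ref{thm:hom} and \ref{thm:cohom}. For example, the positive degree part of $A/[A,A]$ has Hilbert series $\sum_{a>b} Z_{(b,a),(a,b)} \, t^{a-b}$.

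The proof uses no values of cells, no determinants and no Euler characteristic. It also does without the Nakayama automorphism and the bimodule resolution of \cite{EP3}, from which \cite{EP4} starts. The block decomposition is a general property of module categories, which we take from Hardiman \cite{Ha}. The passage to one-sided modules adapts the usual argument for Hopf algebras (see \cite[Proposition 2.1]{Bi}) to Majid's braided addition on a quantum vector space \cite[Chapter 10]{Ma}. Lemma \ref{lem:arrows} is an instance of the eigenvalue argument behind Wenzl's representations of the Hecke algebra \cite{We}, and resolutions like that of Proposition \ref{prop:res} are familiar for higher Nakayama algebras \cite{JK}. As in \cite{EE, EP4}, the Connes sequence links Hochschild and cyclic homology.

We recover Theorems 3.2--3.12 and 4.2--4.12 of \cite{EP4}, with one exception. For $\mathcal{D}^{(h)}$, $h \geq 9$, the Hilbert series of the spaces called $C$ and $X$ there are incorrect as stated. In Section \ref{sect:trivial} we give the correct series, and confirm the error directly from the relations.

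In Section \ref{sect:alg} we state the facts that we quote, and resolve the cut boxes. In Section \ref{sect:hom} we find the Hochschild and cyclic homology of $A$ and evaluate the answer for the graphs above. The Hochschild cohomology is deduced in Section \ref{sect:cohom}.

\section{Almost Calabi-Yau algebras} \label{sect:alg}

Let $h = k+3 \geq 4$, and write $q^s = e^{\pi i s/h}$ for real $s$. Let $\mathcal{C}$ be the modular tensor category of $SU(3)$ at level $k$, with braiding $c$ and twist $\theta$ \cite{BK}. We label its simple objects by \emph{shifted} Dynkin labels $(a,b)$, where $a,b \geq 1$ and $a+b<h$. Thus $\one = (1,1)$, the fundamental object is $\rho = (2,1)$, and $\overline{(a,b)} = (b,a)$. The object $J = (h-2,1)$ is invertible of order 3, and
$$J(a,b) = (h-a-b,a), \qquad \theta_{(a,b)} = q^{2(a^2+ab+b^2)/3-2}.$$
On the two summands of $\rho \otimes \rho = (3,1) \oplus \Lambda$, the braiding $c_{\rho,\rho}$ is $q^{2/3}$ and $-q^{-4/3}$ respectively. (The first summand is absent if $k=1$.) For an object $X$ put
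$$D_X = \theta_{\rho \otimes X} (1 \otimes \theta_X^{-1}) = \theta_{\rho} \, c_{X,\rho} \, c_{\rho,X} \in \mathrm{End}(\rho \otimes X).$$
This is natural in $X$, and the hexagon identities give
\begin{equation} \label{eqn:D}
D_{X \otimes Y} = (c_{X,\rho} \otimes 1)(1_X \otimes D_Y)(c_{\rho,X} \otimes 1).
\end{equation}

Let $\Sigma$ be the quotient of the tensor algebra of $\rho$ by the ideal generated by $\Lambda$, graded with $\rho$ in degree 1. Let $S$ be the algebra spanned by the vertices of $\G$. A cell system $W$ on $\G$ defines a module category over $\mathcal{C}$, that is, a monoidal functor $F$ from $\mathcal{C}$ to $S$-$S$ bimodules, for which $F(\rho)$ is spanned by the edges. By \cite{Co} and \cite[Section 2.9]{EP3},
$$\Sigma = \bigoplus_{p=0}^{k} \Sigma_p, \qquad \Sigma_p = (p+1,1), \qquad A = A(\G,W) \cong F(\Sigma),$$
and we use this as the definition of $A$. The modular invariant $Z$ of the module category is given by $\alpha$-induction \cite{BEK}. It has $Z_{\one\one} = 1$ and $Z_{\overline{\lambda}\,\overline{\mu}} = Z_{\lambda\mu}$, and $Z_{\lambda\mu} = 0$ unless $\theta_{\lambda} = \theta_{\mu}$.

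Throughout, $[n]$ raises degrees by $n$, the dual $\ast$ negates degrees, and $H_X(t)$ is the Hilbert series of $X$.

\subsection{Closed paths and the modular invariant}

Let $T(X) = \bigoplus_i i \, F(X) \, i$, where $i$ runs over the vertices. Let $\tau_{X,Y}: T(X \otimes Y) \to T(Y \otimes X)$ be the rotation of closed paths, $x \otimes y \mapsto y \otimes x$. There is a second rotation $\tau'_{X,Y}$, which bends the string $X$ round using the images of the cups and caps of $\mathcal{C}$. The functor $F$ is pivotal when the cups and caps for $S$-$S$ bimodules are weighted by the Perron-Frobenius eigenvector $(\phi_i)$ of $\G$ (see \cite{EP3} and \cite[Section 2]{KH}).

For a pivotal module category, Hardiman \cite{Ha} shows that $(T,\tau')$ is an object of the Drinfeld centre $\mathcal{C} \boxtimes \mathcal{C}^{\mathrm{rev}}$ whose multiplicities are those of $\alpha$-induction. Explicitly, there is a natural isomorphism
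$$T(X) \cong \bigoplus_{\lambda,\mu} Z_{\lambda\mu} \, \Hom(\one, X \otimes \mu \otimes \overline{\lambda}),$$
under which $\tau'_{X,Y}$ bends $X$ round to the far right, and then carries it back past $\mu \otimes \overline{\lambda}$ by the half-braiding $(c_{\mu,X} \otimes 1)(1 \otimes c_{X,\overline{\lambda}}^{-1})$. (The result is stated in \cite{Ha} for the dual functor. Some conventions replace $Z$ by its transpose, which changes none of our formulae.) We use it in the following form.

\begin{Lemma} \label{lem:trace}
There is a natural isomorphism $T(X) \cong \bigoplus_{\lambda,\mu} Z_{\lambda\mu} \, \Hom(\lambda, X \otimes \mu)$ under which $\tau_{\rho,Y}$ acts on each summand by composition with $(1_Y \otimes D_{\mu})(c_{\rho,Y} \otimes 1_{\mu})$.
\end{Lemma}

\begin{pf}
On $iF(X)j \otimes jF(Y)i$ the two rotations differ by the ratio of $\phi_i$ and $\phi_j$. So they are identified by rescaling the closed paths based at each vertex. In a ribbon category, the bending map $\Hom(\one,\rho \otimes U) \to \Hom(\one, U \otimes \rho)$ is composition with $\theta_{\rho} \, c_{\rho,U}$. For $U = Y \otimes \mu \otimes \overline{\lambda}$, the half-braiding undoes the crossing with $\overline{\lambda}$ and doubles the crossing with $\mu$. This gives the formula.
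\end{pf}

In particular, the number of vertices fixed by the permutation $F(J)$ is
$$f := \dim T(J) = \sum_{\mu} Z_{J\mu,\mu}.$$

\subsection{Periodic resolutions for cut boxes}

A \emph{configuration} is a strictly decreasing real sequence $u = (u_j)_{j \in \mathbb{Z}}$ with integer differences, such that $u_{j+3} = u_j - h$ and $|u| := u_1+u_2+u_3$ is an integer. The $u_j$ are its \emph{beads}, and the other points of $u_1 + \mathbb{Z}$ are its \emph{gaps}. We identify $u$ with the simple object $(u_1-u_2, u_2-u_3)$ placed in degree $|u|$. Every simple graded object arises exactly once in this way. The shift $u_j \mapsto u_{j-1}$ is tensoring with $J[h]$, so a configuration is determined by its set of beads and its degree. We write $u + \varepsilon_j$ for the result of adding 1 to the beads in $u_j + h\mathbb{Z}$.

Let $P(u) = \Sigma \otimes u$ be the free left $\Sigma$-module on $u$. In our notation, the fusion Pieri rule \cite[Proposition 2.6]{GW} says that $P(u)$ is multiplicity free, and that its summands form a three-dimensional box:
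\begin{equation} \label{eqn:box}
P(u) = \bigoplus \, \{ v \; : \; v_j \in u_j + \mathbb{Z} \textrm{ and } u_j \leq v_j < u_{j-1} \textrm{ for all } j \}.
\end{equation}
Since $\theta_u = q^{u_1^2+u_2^2+u_3^2-|u|^2/3-2}$, we have
\begin{equation} \label{eqn:eig}
D_u = q^{2v_j - 4/3 - 2|u|/3} \quad \textrm{on the summand } v = u + \varepsilon_j \textrm{ of } \rho \otimes u.
\end{equation}

A graded left $\Sigma$-module is a graded object $N$ with a graded map $\ell: \rho \otimes N \to N$ such that $\ell(1 \otimes \ell)$ vanishes on $\Lambda \otimes N$. The map $\ell$ has components $v \to v + \varepsilon_j$ between the isotypic parts of $N$, which we call \emph{arrows}.

\begin{Lemma} \label{lem:arrows}
Every arrow between two summands of $P(u)$ is non-zero.
\end{Lemma}

\begin{pf}
Take a square $v$, $v+\varepsilon_i$, $v+\varepsilon_j$, $w = v+\varepsilon_i+\varepsilon_j$ in the box. The component $\rho \otimes \rho \otimes v \to w$ of $\ell(1 \otimes \ell)$ is the sum $\psi_i + \psi_j$ of the routes through $v+\varepsilon_i$ and $v+\varepsilon_j$. It vanishes on $\Lambda \otimes v$. Suppose that $\psi_j = 0 \neq \psi_i$. Then $\psi_i (c_{\rho,\rho} \otimes 1) = q^{2/3} \psi_i$. Compose $\psi_i$ with both sides of (\ref{eqn:D}), for $X = \rho$, $Y = v$. By (\ref{eqn:eig}) we get $q^{2v_j - 2/3} = q^{2v_i + 4/3}$, so $v_j \equiv v_i + 1 \bmod h$. This is impossible, as $v + \varepsilon_i$ is a configuration. Hence the two routes round any square are both zero or both non-zero.

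As $u$ generates $P(u)$, each summand $v$ is reached from $u$ by a path of non-zero arrows. Any two paths from $u$ to $v$ differ by a sequence of squares, and every arrow lies on a path from $u$.
\end{pf}

Let $g$ be a gap of $u$, say $u_j < g < u_{j-1}$. The summands of $P(u)$ with $v_j \geq g$ form a submodule, and we call the quotient $N(u,g)$ a \emph{cut box}. Let $E$ be the union of the beads of $u$ and $g + h\mathbb{Z}$, and let $g = g_0 > g_1 > g_2 > \cdots$ be consecutive points of $E$. Put $u^{(0)} = u$, and obtain $u^{(i+1)}$ from $u^{(i)}$ by moving the bead at $g_{i+1}$ up to $g_i$, together with its translates by $h\mathbb{Z}$. Thus
\begin{equation} \label{eqn:beads}
u^{(i)} \textrm{ has beads } E \setminus (g_i + h\mathbb{Z}) \textrm{ and degree } |u| + g - g_i.
\end{equation}
Since $E$ has four points modulo $h$, we have $g_{i+4} = g_i - h$ and $u^{(i+4)} = J \otimes u^{(i)}[h]$.

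For a right module $Q$ with action $r_Q : Q \otimes \rho \to Q$, the object $Q \otimes_{\Sigma} N$ is the cokernel of $r_Q \otimes 1 - 1 \otimes \ell$. We write $\Tor_i(N)$ for the graded object $\Tor_i^{\Sigma}(\one,N)$ of $\mathcal{C}$. As usual, it can be computed from a free resolution of either argument.

\begin{Prop} \label{prop:res}
The kernel of $P(u) \to N(u,g)$ is isomorphic to $N(u^{(1)},g_1)$. Hence $N(u,g)$ has a free resolution $\cdots \to P(u^{(1)}) \to P(u^{(0)})$, and $\Tor_i(N(u,g)) \cong u^{(i)}$.
\end{Prop}

\begin{pf}
The kernel is a box with lowest corner $u^{(1)}$, so it is a quotient of $P(u^{(1)})$ by Lemma \ref{lem:arrows}. By (\ref{eqn:box}), the summands of $P(u^{(1)})$ which it omits are those with $v_{j+1} \geq u_j = g_1$. This proves the first statement, and iterating it gives the resolution. The degrees $|u^{(i)}|$ are distinct, so the differentials vanish after applying $\one \otimes_{\Sigma} -$.
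\end{pf}

\section{The Hochschild homology of $A(\G,W)$} \label{sect:hom}

\subsection{The Hochschild homology complex}

Each crossing of two strings $\rho$ acts on $\Sigma$ as $q^{2/3}$. So $\Sigma$ is commutative for the braiding of graded objects which is $q^{-2pp'/3} c$ in degrees $(p,p')$. Any graded left $\Sigma$-module $M$ is therefore a bimodule, with right action
\begin{equation} \label{eqn:right}
r_M = q^{-2p/3} \, \ell \, c_{M_p,\rho} : M_p \otimes \rho \to M_{p+1},
\end{equation}
and $F(M)$ is an $A$-$A$ bimodule. For $M = \Sigma$ this is $A$ itself.

For a graded left module $N$ and a real number $g$, let $N^g$ be $N$ with each arrow $v - \varepsilon_j \to v$ multiplied by $1 - q^{2(v_j - g)}$. This is again a module, because the two routes round a square are multiplied by the same scalar.

\begin{Prop} \label{prop:main}
For $n \in \mathbb{Z}$ and $g = 2n/3$, the degree $n$ part of the Hochschild homology of $A$ with coefficients in $F(M)$ is
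$$H_i(A,F(M))_n \cong \bigoplus_{\lambda,\mu} Z_{\lambda\mu} \, \Hom \big( \lambda[n], \, \Tor_i((M \otimes \mu)^g) \big).$$
\end{Prop}

\begin{pf}
(i) \emph{A resolution of $A$.} For a graded object $Q$, let $\sigma_Q: Q \otimes \rho \to \rho \otimes Q$ be $q^{-4d/3} c_{\rho,Q}^{-1}$ on $Q_d \otimes \rho$. The scalar is chosen so that $\sigma_{\rho} = -1$ on $\Lambda$. If $Q$ is a right $\Sigma$-module, let $\rho$ act on the right of $\Sigma \otimes Q$ by $R_1 + R_2$, where
$$R_1 = 1 \otimes r_Q, \qquad R_2 = (\mult \otimes 1)(1 \otimes \sigma_Q),$$
and $\mult$ is multiplication in $\Sigma$. Both $R_1(R_1 \otimes 1)$ and $R_2(R_2 \otimes 1)$ vanish on $\Sigma \otimes Q \otimes \Lambda$. By naturality of $\sigma$ we have $R_2(R_1 \otimes 1) = R_1(R_2 \otimes 1)(1 \otimes 1 \otimes \sigma_{\rho})$, so the two mixed terms cancel there. Thus $\Sigma \otimes Q$ is a bimodule, with left multiplication on the first factor.

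The functor $Q \mapsto \Sigma \otimes Q$ is exact and sends $\one$ to $\Sigma$. It also sends a free module $Q = Y \otimes \Sigma$ to a free bimodule. Indeed, consider the map from the free bimodule $\Sigma \otimes Y \otimes \Sigma$ to $\Sigma \otimes Q$ which extends the inclusion of $Y$. It is the identity plus terms which lower the degree of the last factor, so it is invertible. Hence a graded free resolution $Q_{\bullet}$ of the right module $\one$ gives a projective bimodule resolution $F(\Sigma \otimes Q_{\bullet})$ of $A$.

(ii) \emph{The complex.} The space $F(\Sigma \otimes Q) \otimes_{A^e} F(M)$ is defined by the relations $x\eta \otimes \xi = \eta \otimes \xi x$ and $\eta x \otimes \xi = \eta \otimes x\xi$, for $x \in A$. Since $F(\Sigma \otimes Q) = A \otimes_S F(Q)$, the first relations, together with the second for $x \in S$, leave $T(Q \otimes M)$. It remains to impose the second relations when $x$ is an edge. This gives the cokernel of the map $T(Q \otimes \rho \otimes M) \to T(Q \otimes M)$ defined by
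$$T(r_Q \otimes 1) \; - \; T(1 \otimes \ell) \; + \; T(1 \otimes r_M) \; \tau_{\rho,Q \otimes M} \; T(\sigma_Q \otimes 1).$$
Now apply Lemma \ref{lem:trace}. In the third term the two crossings of $\rho$ with $Q$ cancel. By (\ref{eqn:right}) and (\ref{eqn:D}), this term acts on $Q_d \otimes \rho \otimes M_p \otimes \mu$ as
$$q^{-4d/3} \; 1_Q \otimes \big( (r_M \otimes 1)(1 \otimes D_{\mu})(c_{\rho,M} \otimes 1) \big) \; = \; q^{-4d/3-2p/3} \; 1_Q \otimes \big( (\ell \otimes 1) D_{M \otimes \mu} \big).$$
In degree $n = d+1+p$, it follows from (\ref{eqn:eig}) that this multiplies the arrow $v - \varepsilon_j \to v$ of $M \otimes \mu$ by $q^{2v_j - 4n/3} = q^{2(v_j-g)}$. So the last two terms together are minus the action of $\rho$ on $(M \otimes \mu)^g$. The degree $n$ part of the cokernel is therefore $\bigoplus Z_{\lambda\mu} \Hom(\lambda[n], Q \otimes_{\Sigma} (M \otimes \mu)^g)$, naturally in $Q$. Take $Q = Q_{\bullet}$ and pass to homology.
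\end{pf}

\begin{Lemma} \label{lem:cut}
If $g$ is a gap of $u$, then $\Tor_i(P(u)^g) \cong u^{(i)} \oplus u^{(i+1)}$ for all $i \geq 0$. Otherwise $P(u)^g \cong P(u)$.
\end{Lemma}

\begin{pf}
All the arrows from the plane $v_j = s-1$ to the plane $v_j = s$ are multiplied by the same scalar $1-q^{2(s-g)}$. If this is non-zero, we can remove it by rescaling the summands with $v_j \geq s$, and no other arrow changes. For $j=1,2,3$, the levels $s$ which occur run once through the gaps of $u$ modulo $h$, and the scalar is zero exactly when $s \equiv g \bmod h$. So $P(u)^g \cong P(u)$ if $g$ is not a gap. If $g$ is a gap, the arrows across one plane are deleted. Then $P(u)^g$ is the direct sum of $N(u,g)$ and the kernel of $P(u) \to N(u,g)$, and Proposition \ref{prop:res} applies.
\end{pf}

\subsection{The Hochschild and cyclic homology of $A(\G,W)$}

For $\mu = (a,b)$, let $y$ be the configuration $\mu[0]$, so that $\Sigma \otimes \mu = P(y)$ and
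\begin{equation} \label{eqn:y}
(y_1,y_2,y_3) = \tfrac{1}{3} (2a+b, \; b-a, \; -a-2b), \qquad y_{l-1} + y_l + y_{l+1} = (2-l)h.
\end{equation}
Since $|y^{(i)}| > 0$ for $i>0$, the degree zero part of $HH_{\bullet}(A)$ is just $S \subset HH_0(A)$. The reduced groups $\overline{HH}_i(A)$, $\HC_i(A)$ are the parts of positive degree. For any positively graded algebra in characteristic zero they fit into graded exact sequences \cite[Theorem 4.1.13]{Lo}
\begin{equation} \label{eqn:connes}
0 \to \HC_{i-1}(A) \to \overline{HH}_i(A) \to \HC_i(A) \to 0, \qquad \HC_{-1}(A) = 0.
\end{equation}
(The group written $HC_i(A)$ in \cite{EP4} is $\HC_i(A)$ for $i>0$, and $S \oplus \HC_0(A)$ for $i=0$.)

Fix $n>0$ and put $g = 2n/3$. Let $d_i$ be the sum of the $Z_{\lambda\mu}$ for which $g$ is a gap of $y$ and $y^{(i+1)} = \lambda[n]$. Then $d_{-1} = 0$, and $\dim HH_i(A)_n = d_{i-1} + d_i$ by Proposition \ref{prop:main} and Lemma \ref{lem:cut}. Hence $\dim \HC_i(A)_n = d_i$, by (\ref{eqn:connes}) and induction on $i$.

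By (\ref{eqn:beads}), $y^{(i+1)}$ has degree $n$ precisely when $g_{i+1} = -n/3$. So we need $-n/3 \in E$, and then $i$ is the number of points of $E$ in the open interval $I = (-n/3, 2n/3)$. There are two cases. We write
$$z_{a,b} = Z_{(b,a),(a,b)}, \qquad \textrm{so that} \quad z_{a,b} = z_{b,a}.$$

(i) \emph{$h$ does not divide $n$.} Then $-n/3$ must be a bead $y_l$, and $l \geq 2$ because $y_1 > 0$. Suppose that it is. The reflection $s \mapsto n/3 - s$ carries the beads of $y$ to those of $\overline{\mu}[n]$. It exchanges $y_l$ and $g$, and by (\ref{eqn:y}) it exchanges the classes of $y_{l-1}$ and $y_{l+1}$ modulo $h$. Thus $g = y_l + n$ is congruent to no bead, and so is a gap. Moreover $y^{(i+1)}$ has the same beads as $\overline{\mu}[n]$. Hence $\lambda = \overline{\mu}$, and the contribution of $\mu$ to $d_i$ is $z_{a,b}$.

The class of $y_l$ has $\lfloor n/h \rfloor$ points in $I$. The class of $y_{l-1}$ has $l-2$, since $g - y_{l-1} = (l-2)h - (y_l - y_{l+1})$. The reflection preserves $I$, so the other two classes in $E$ give the same numbers again, and
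$$i = 2 \, (l - 2 + \lfloor n/h \rfloor).$$
With $n = -3y_l$ we find the following, and replacing $l$ by $l+3$ adds $3h$ to $n$ and 12 to $i$:
$$\begin{array}{c|c|ll}
l & n & \multicolumn{2}{c}{i} \\ \hline
2 & a-b & 0 \;\; \textrm{if } a>b & \\
3 & a+2b & 2 \;\; \textrm{if } a+2b<h, & 4 \;\; \textrm{if } a+2b>h \\
4 & 3h-(b+2a) & 6 \;\; \textrm{if } b+2a>h, & 8 \;\; \textrm{if } b+2a<h \\
5 & 3h-(b-a) & 10 \;\; \textrm{if } b>a, & 12 \;\; \textrm{if } a>b
\end{array}$$

(ii) \emph{$n = rh$.} Then $-n/3 = g_{4r}$, so $i = 4r-1$ and $\lambda = J^r \mu$. Thus $d_{4r-1}$ is the sum of $Z_{J^r\mu,\mu}$ over those $\mu$ for which $-rh/3$ is a gap of $y$. This depends only on $r$ modulo 3.
\begin{itemize}
\item For $r \equiv 0$, the point $0$ is a gap exactly when $a \equiv b \bmod 3$ and $a \neq b$.
\item For $r \equiv 1$, note that $\theta_{J\mu}/\theta_{\mu} = e^{2\pi i (h-a-2b)/3}$. So $Z_{J\mu,\mu} \neq 0$ implies $-h/3 \in y_3 + \mathbb{Z}$. As $y_4 < -h/3 < y_2$, this point is a gap unless $a+2b = h$, in which case $J\mu = \overline{\mu}$. The sum is therefore $f - \sum_{a+2b=h} z_{a,b}$.
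\item For $r \equiv -1$ the sum is the same as for $r \equiv 1$, since conjugation negates the beads and inverts $J$.
\end{itemize}

Collecting the terms, we obtain:

\begin{Thm} \label{thm:hom}
Let $W$ be a cell system on an $SU(3)$ $\mathcal{ADE}$ graph $\G$, with modular invariant $Z$. Let $C$, $X_2$, $X_3$ be graded vector spaces with
$$H_C(t) = \sum_{a>b} z_{a,b} \, t^{a-b}, \quad H_{X_2}(t) = \sum_{a+2b<h} z_{a,b} \, t^{a+2b}, \quad H_{X_3}(t) = \sum_{a+2b>h} z_{a,b} \, t^{a+2b},$$
and let $K_1$, $K_2$ be vector spaces in degree zero with
$$\dim K_1 = f - \sum_{a+2b=h} z_{a,b}, \qquad \dim K_2 = \sum_{a \neq b, \;\; 3 \mid a-b} Z_{(a,b),(a,b)}.$$
Then the reduced cyclic homology of $A = A(\G,W)$ is
$$\begin{array}{lll}
\HC_0(A) \cong C, & \HC_4(A) \cong X_3, & \HC_8(A) \cong X_2^{\ast}[3h], \\
\HC_1(A) = 0, & \HC_5(A) = 0, & \HC_9(A) = 0, \\
\HC_2(A) \cong X_2, & \HC_6(A) \cong X_3^{\ast}[3h], \quad & \HC_{10}(A) \cong C^{\ast}[3h], \\
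\HC_3(A) \cong K_1[h], \quad & \HC_7(A) \cong K_1[2h], & \HC_{11}(A) \cong K_2[3h],
\end{array}$$
with $\HC_{12+i}(A) \cong \HC_i(A)[3h]$ for $i \geq 0$. Its Hochschild homology is
$$HH_0(A) \cong S \oplus C, \qquad HH_i(A) \cong \HC_{i-1}(A) \oplus \HC_i(A), \quad i \geq 1.$$
\end{Thm}

To compare with \cite{EP4} we substitute the modular invariants, which are as follows \cite{Ga, EP2}. For $\mathcal{A}^{(h)}$, $Z$ is the identity. For $\mathcal{D}^{(h)}$ with $3 \mid h$, $Z_{\lambda\mu}$ is $\sum_{r=0}^2 \delta_{\lambda,J^r\mu}$ if $a \equiv b \bmod 3$, and 0 otherwise. For $\mathcal{E}^{(8)}$, $Z_{\lambda\mu}$ is 1 if $\lambda$ and $\mu$ lie in the same one of the pairs
\begin{equation} \label{eqn:E8}
\begin{array}{ccc}
\{(1,1),(3,3)\}, & \{(6,1),(2,3)\}, & \{(1,6),(3,2)\}, \\
\{(4,1),(1,4)\}, & \{(3,4),(3,1)\}, & \{(1,3),(4,3)\},
\end{array}
\end{equation}
and 0 otherwise. Here $J$ permutes the pairs in each row cyclically. For $\G^{\ast}$ the invariant is $(Z_{\overline{\lambda}\mu})$, where $Z$ is that of $\G$. So the numbers $z_{a,b}$ for either of $\G$, $\G^{\ast}$ are the diagonal entries of the invariant of the other.

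There are $w_j = \lfloor (h-1-j)/2 \rfloor$ weights with $a-b = j$, for $0 \leq j < h$. Hence the number of weights with $a \neq b$ and $a \equiv b \bmod 3$ is $\kappa = 2\sum_{0<3j<h} w_{3j}$. This is $6s(s-1)+2$ for $h = 6s$, and $6s^2$ for $h = 6s+3$.

\subsection{The graphs with period four} \label{sect:trivial}

Let $\G$ be $\mathcal{A}^{(h)\ast}$ or $\mathcal{E}^{(8)\ast}$, or let it be $\mathcal{D}^{(h)}$ or $\mathcal{D}^{(h)\ast}$ with $3 \mid h$. In each case $Z_{J\lambda,J^{-1}\mu} = Z_{\lambda\mu}$, and the diagonal of $Z$ is supported where $a \equiv b \bmod 3$. The first property shows that $z$ is $J$-invariant and that $f = \sum_{\mu} Z_{\mu\mu}$. The substitution $(a',b') = J^2(a,b)$ gives $a+2b = h + a' - b'$, so
\begin{equation} \label{eqn:four}
X_2 \cong C^{\ast}[h], \qquad X_3 \cong C[h], \qquad \dim K_1 = \sum_{a \neq b} Z_{(a,b),(a,b)} = \dim K_2.
\end{equation}
Write $K$ for $K_1 \cong K_2$. Then $\HC_i(A)$ is $C$, $0$, $C^{\ast}[h]$, $K[h]$ for $i = 0,1,2,3$, and $\HC_{4+i}(A) \cong \HC_i(A)[h]$.

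For $\mathcal{A}^{(h)\ast}$ we have $z_{a,b} = 1$. For $\mathcal{D}^{(h)}$ we have $z_{a,b} = \delta_{a,b} + \delta_{a+2b,h} + \delta_{2a+b,h}$. For $\mathcal{D}^{(h)\ast}$, $z$ is the indicator function of $a \equiv b \bmod 3$, except that $z_{h/3,h/3} = 3$. For $\mathcal{E}^{(8)\ast}$, $z$ is the indicator function of the twelve weights in (\ref{eqn:E8}). These give
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\G & H_C(t) & \dim K & f \\ \hline
\mathcal{A}^{(h)\ast} & \sum_{j=1}^{h-3} w_j t^j & 0 & w_0 \\
\mathcal{D}^{(h)} & \sum_{0<3j<h} t^{3j} + \sum_{0<6j<h} t^{3j} & \kappa & \kappa + w_0 + 2 \\
\mathcal{D}^{(h)\ast} & \sum_{0<3j<h} w_{3j} t^{3j} & 2w_0 - 2 & 3w_0 \\
\mathcal{E}^{(8)\ast} & 2t + t^2 + t^3 + t^5 & 2 & 4
\end{array}$$

All the entries agree with \cite{EP4}, apart from $H_C(t)$ for $\mathcal{D}^{(h)}$, $h \geq 9$. There the coefficient of $t^3$, for instance, is given as 3 instead of 2. The Euler characteristic then produces a non-zero space $X = \HC_1(A)$, whereas in fact $X = 0$.

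The error can be seen without Theorem \ref{thm:hom}. Let $\gamma$ be one of the two parallel edges of $\mathcal{D}^{(h)}$, and let $\triangle_1, \triangle_2, \triangle_3$ be the triangles through $\gamma$ and the three triplicated vertices. In \cite[Section 3.3.2]{EP4} these are taken to be linearly independent in $A/[A,A]$. For any edge $e$, multiplying the defining relation for $e$ by $e$ shows that the triangles containing $e$, weighted by their cells, sum to zero in $A/[A,A]$. Away from the double edge and the triplicated vertices, these are the images of the corresponding relations for $\mathcal{A}^{(h)}$, whose cells are non-zero \cite{EP1}. They kill the triangles on the boundary, and then, passing from each triangle to its neighbours, the image of every triangle outside the central hexagon. The relation for $e = \gamma$ now reads $\sum_l W(\triangle_l) \triangle_l = 0$, and its coefficients are non-zero.

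\subsection{The graphs $\mathcal{A}^{(h)}$ and $\mathcal{E}^{(8)}$} \label{sect:nontrivial}

For $\mathcal{A}^{(h)}$ we have $z_{a,b} = \delta_{a,b}$, and $f$ is 1 if $3 \mid h$ and 0 otherwise. So for every $h \geq 4$,
$$C = K_1 = 0, \qquad H_{X_2}(t) = \sum_{0<a<h/3} t^{3a}, \qquad H_{X_3}(t) = \sum_{h/3<a<h/2} t^{3a}, \qquad \dim K_2 = \kappa.$$
For $h = 4,5,6,7$ the triple $(H_{X_2}, H_{X_3}, \dim K_2)$ is $(t^3,0,0)$, $(t^3,t^6,0)$, $(t^3,0,2)$, $(t^3+t^6,t^9,2)$ respectively.

For $\mathcal{E}^{(8)}$, $z$ is the indicator function of $\{(1,1),(3,3),(4,1),(1,4)\}$, and $f = 0$. So
$$H_C(t) = t^3, \quad H_{X_2}(t) = t^3 + t^6, \quad H_{X_3}(t) = 2t^9, \quad K_1 = 0, \quad \dim K_2 = 2.$$
These are the values in \cite[Theorems 3.8--3.12]{EP4}.

\section{The Hochschild cohomology of $A(\G,W)$} \label{sect:cohom}

\subsection{The dual bimodule}

Since $A$ is finite dimensional, its Hochschild cochain complex is dual to the chain complex with coefficients in $A^{\ast}$. So $HH^i(A) \cong H_i(A,A^{\ast})^{\ast}$, and we can use Proposition \ref{prop:main} again once we have identified $A^{\ast}$.

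\begin{Prop} \label{prop:dual}
Let $M = \Sigma \otimes J^2[2h]$, with the right action (\ref{eqn:right}). Then $F(M) \cong A^{\ast}[3h-3]$ as graded $A$-$A$ bimodules.
\end{Prop}

\begin{pf}
Put $n = 3h-3$. We have $M = P(u)$ with $(u_1,u_2,u_3) = (h,h-1,1)$, and the top summand of $M$ is $(h,h-1,h-2) = \one[n]$. The point $2n/3 \equiv h-2 \bmod h$ is a gap of $u$, and for this gap $u^{(1)} = \one[n]$. As $Z_{\one\one} = 1$, Proposition \ref{prop:main} and Lemma \ref{lem:cut} show that $H_0(A,F(M))_n \neq 0$. So there is a non-zero functional $\tr$ on $F(M)$, supported in degree $n$, such that $\tr(x\xi) = \tr(\xi x)$ for $x \in A$, $\xi \in F(M)$.

For $0 \leq p \leq k$, the action $\Sigma_p \otimes M_{n-p} \to M_n \cong \one$ is a non-zero pairing of simple objects, and hence a duality. Monoidal functors preserve dualities. So for any vertices $i$, $j$ the pairing
$$i A_p j \; \times \; j F(M_{n-p}) i \; \to \; i F(M_n) i \cong \mathbb{C}$$
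is perfect. Suppose that $\tr$ is non-zero on $iF(M_n)i$, and let $e$ be an edge from $i$ to $j$. Choose $\xi \in jF(M_{n-1})i$ with $e\xi \neq 0$. Then $\tr(\xi e) = \tr(e\xi) \neq 0$, so $\tr$ is non-zero on $jF(M_n)j$. Since $\G$ is strongly connected, this holds at every vertex. Hence the bimodule map $\xi \mapsto (x \mapsto \tr(x\xi))$ is an isomorphism.
\end{pf}

\subsection{Determining the Hochschild cohomology of $A(\G,W)$}

With $M$ as above, $M \otimes \mu$ is free on $J^2 \otimes y[2h]$, which has the same beads as $y$. If $g$ is a gap of $y$, then (\ref{eqn:beads}) and Lemma \ref{lem:cut} give
$$\Tor_i((M \otimes \mu)^g) \cong y^{(i+8)} \oplus y^{(i+9)} \cong \Tor_{i+8}(P(y)^g).$$
If $g$ is not a gap, the two outer terms vanish, except for the left one when $i=0$, which lies in degree $2h$. Therefore $H_i(A,F(M))_n \cong HH_{i+8}(A)_n$ unless $(i,n) = (0,2h)$. As $2h$ is the lowest degree of $M$, the remaining space $H_0(A,F(M))_{2h}$ is $T(J^2)$, of dimension $f$. By Proposition \ref{prop:dual} we have $HH^i(A) \cong H_i(A,F(M))^{\ast}[3h-3]$, and from Theorem \ref{thm:hom} we obtain:

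\begin{Thm} \label{thm:cohom}
In the notation of Theorem \ref{thm:hom}, the Hochschild cohomology of $A = A(\G,W)$ is
$$\begin{array}{ll}
HH^0(A) \cong X_2[-3] \oplus L, & HH^7(A) \cong X_2^{\ast}[-3] \oplus K_1[-h-3], \\
HH^1(A) \cong X_2[-3], & HH^8(A) \cong X_3^{\ast}[-3] \oplus K_1[-h-3], \\
HH^2(A) \cong C[-3], & HH^9(A) \cong X_3^{\ast}[-3], \\
HH^3(A) \cong C[-3] \oplus K_2[-3], & HH^{10}(A) \cong X_3[-3h-3], \\
HH^4(A) \cong C^{\ast}[-3] \oplus K_2[-3], \quad & HH^{11}(A) \cong X_3[-3h-3] \oplus K_1[-2h-3], \\
HH^5(A) \cong C^{\ast}[-3], & HH^{12}(A) \cong X_2[-3h-3] \oplus K_1[-2h-3], \\
HH^6(A) \cong X_2^{\ast}[-3], & HH^{12+i}(A) \cong HH^i(A)[-3h], \quad i \geq 1,
\end{array}$$
where $H_L(t) = f \, t^{h-3}$.
\end{Thm}

For the graphs of Section \ref{sect:trivial}, (\ref{eqn:four}) gives $X_2[-3] \cong C^{\ast}[h-3]$ and $HH^{4+i}(A) \cong HH^i(A)[-h]$ for $i \geq 1$. Substituting the values from Sections \ref{sect:trivial} and \ref{sect:nontrivial} yields \cite[Theorems 4.2--4.12]{EP4}, with the corrected $C$ and with $X=0$ for $\mathcal{D}^{(h)}$, $h \geq 9$.

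\begin{thebibliography}{99}

\bibitem{AS} J. W. Anundsen and M. H. Sand{\o}y, Hochschild (co)homology and cyclic homology via a graded Euler characteristic with applications to higher preprojective algebras, arXiv:2606.26255.

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem{Bi} J. Bichon, Hochschild homology of Hopf algebras and free Yetter-Drinfeld resolutions of the counit, Compos. Math. \textbf{149} (2013); arXiv:1204.0687.

\bibitem{BEK} J. B\"{o}ckenhauer, D. E. Evans and Y. Kawahigashi, On $\alpha$-induction, chiral generators and modular invariants for subfactors, Comm. Math. Phys. \textbf{208} (1999).

\bibitem{Co} B. Cooper, \emph{Almost Koszul duality and rational conformal field theory}, PhD thesis, University of Bath, 2007.

\bibitem{ES} K. Erdmann and N. Snashall, On Hochschild cohomology of preprojective algebras I, J. Algebra \textbf{205} (1998).

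\bibitem{EE} P. Etingof and C.-H. Eu, Hochschild and cyclic homology of preprojective algebras of $ADE$ quivers, Mosc. Math. J. \textbf{7} (2007).

\bibitem{EP1} D. E. Evans and M. Pugh, Ocneanu cells and Boltzmann weights for the $SU(3)$ $\mathcal{ADE}$ graphs, M\"{u}nster J. Math. \textbf{2} (2009); arXiv:0906.4307.

\bibitem{EP2} D. E. Evans and M. Pugh, $SU(3)$-Goodman-de la Harpe-Jones subfactors and the realisation of $SU(3)$ modular invariants, Rev. Math. Phys. \textbf{21} (2009); arXiv:0906.4252.

\bibitem{EP3} D. E. Evans and M. Pugh, The Nakayama automorphism of the almost Calabi-Yau algebras associated to $SU(3)$ modular invariants, Comm. Math. Phys. \textbf{312} (2012); arXiv:1008.1003.

\bibitem{EP4} D. E. Evans and M. Pugh, On the homology of almost Calabi-Yau algebras associated to $SU(3)$ modular invariants, arXiv:1111.3585. Statements and numbering refer to the arXiv text.

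\bibitem{Ga} T. Gannon, The classification of affine $SU(3)$ modular invariant partition functions, Comm. Math. Phys. \textbf{161} (1994).

\bibitem{Gi} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

\bibitem{GW} F. M. Goodman and H. Wenzl, Littlewood-Richardson coefficients for Hecke algebras at roots of unity, Adv. Math. \textbf{82} (1990).

\bibitem{Ha} L. Hardiman, Extending the trace of a pivotal monoidal functor, Comm. Math. Phys. \textbf{381} (2021); arXiv:1911.09024.

\bibitem{JK} G. Jasso and J. K\"{u}lshammer, Higher Nakayama algebras I: Construction, Adv. Math. \textbf{351} (2019).

\bibitem{KH} A. King and L. Hardiman, Modular invariants and NIM-reps, arXiv:2603.20545.

\bibitem{Lo} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{Ma} S. Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem{Mo} D. Morigi, PhD thesis, University of East Anglia, 2022.

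\bibitem{We} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. \textbf{92} (1988).

\end{thebibliography}

\end{document}
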